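\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CM}{\mathrm{CM}^{\Z}}
\newcommand{\sCM}{\underline{\mathrm{CM}}^{\Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
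\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[The tilting theorem for Gorenstein tiled orders]{A short proof of the tilting theorem\\ for Gorenstein tiled orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Liu, completing work of Iyama, Kimura and Ueyama, showed that the stable category of graded Cohen--Macaulay modules over an $\N$-graded Gorenstein tiled order has a tilting object whose endomorphism algebra is the incidence algebra of a finite poset, which is empty or has a maximum. We give a short self-contained proof. It treats all Gorenstein parameters at once, and it uses no Auslander--Reiten--Serre duality, semiorthogonal decomposition or prior silting theorem. We also recover the description of the posets that occur.
\end{abstract}

\maketitle
\tableofcontents

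\section{Introduction}

A tilting object identifies the stable category of graded Cohen--Macaulay modules over a Gorenstein algebra with the perfect derived category of a ring. Such objects were built from truncations of projective modules by Yamaura \cite{Yam} in dimension zero, and by Buchweitz--Iyama--Yamaura \cite{BIY} and Iyama--Kimura--Ueyama \cite{IKU} in dimension one. For tiled orders, the resulting ring is an incidence algebra.

Put $R=k[x]$ and $K=k[x,x^{-1}]$, with $\deg x=1$. An \emph{$\N$-graded tiled order} is a subalgebra
\[
A=[Rx^{d(i,j)}]\subseteq \mathrm{M}_n(K)
\]
given by non-negative integers with $d(i,i)=0$ and $d(i,j)+d(j,l)\geq d(i,l)$. Suppose that $A$ is Gorenstein, with Nakayama permutation $\nu$ and Gorenstein parameters $p_i$, $i\in\I$. Consider the module
\begin{equation}\label{eq:V}
V=\begin{bmatrix}R&\cdots&R\end{bmatrix}\oplus\bigoplus_{i\in\I}\bigoplus_{j=1}^{-p_i}e_{\nu i}A(j)_{\geq0}
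\end{equation}
and the set of exponent vectors
\begin{equation}\label{eq:VA}
\V_A=\{\mathrm{v}(e_iA(j)_{\geq0})\mid i\in\I,\ j\geq1\}\setminus\{\mathrm{v}(e_iA)\mid i\in\I\}\subseteq\Z^n,
\end{equation}
ordered componentwise. The terms are recalled in Section~\ref{s:prelim}. The purpose of this note is to give an elementary proof of the main theorem of Iyama and Liu \cite[Theorem~A]{IL}.

\begin{thmx}[=Theorem~\ref{thm:main}]\label{thm:A}
For every $\N$-graded Gorenstein tiled order $A$, the following hold.
\begin{itemize}
\item[a)] $V$ is a tilting object of $\sCM A$.
\item[b)] The algebra $\Gamma_A=\End_{\sCM A}(V)$ is isomorphic to $k\V_A^{\op}$.
\item[c)] $\V_A$ is finite, and it has a minimum unless it is empty.
\end{itemize}
\end{thmx}

The existing proof has two stages. When all $p_i\leq0$, the result is \cite[Theorem~8.2]{IKU}. It is deduced there from a theorem on Artin--Schelter Gorenstein algebras of dimension one, which applies far beyond tiled orders and is proved either by Auslander--Reiten--Serre duality or by semiorthogonal decompositions. Iyama and Liu settle the remaining case, where some $p_i=1$. They start from the silting theorem of \cite{IKU}, refine one of its degree estimates, and obtain the minimum from a separate study of the exponent matrix.

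We replace all of this by one observation. Regard the modules $e_iA(j)$ as submodules of $[K\ \cdots\ K]$. The Gorenstein condition says that each of them is the largest graded submodule that misses a certain monomial vector. Hence, for such a module $P$ and graded submodules $M$, $N$,
\[
M\cap N\subseteq P\quad\Longrightarrow\quad M\subseteq P\ \text{ or }\ N\subseteq P.
\]
Each summand of $V$ is the intersection of a projective module with $X=[R\ \cdots\ R]$. It follows that the non-projective summands have no nonzero maps to the projective modules properly contained in $X$. But they are resolved by these same modules, and one such resolution computes all stable morphisms and extensions. Generation follows from two explicit quotients, which produce all the simple modules.

The same description gives the realization theorem \cite[Theorem~B]{IL}.

\begin{thmx}[see Theorem~\ref{thm:real}]\label{thm:B}
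The algebras $\Gamma_A$ are, up to isomorphism, exactly the incidence algebras of the finite posets that are empty or have a maximum.
\end{thmx}

Both statements, the object $V$ and the poset $\V_A$ are due to \cite{IKU,IL}, and the orders used for Theorem~\ref{thm:B} are those of \cite{IL}. The infinite poset in which we compute goes back to Zavadskij and Kirichenko \cite{ZK}; see also \cite{Sim}. Lemma~\ref{lem:complement} is the classical Gorenstein criterion, read in that poset. Killing positive extensions by a resolution in non-negative degrees, and proving generation through simple modules, follow the pattern of \cite{Yam,BIY,IKU}. Orthogonality to the projective modules generated in non-negative degrees is the idea behind Orlov's embedding of the singularity category \cite{Orl}; see also \cite[Theorem~3.1]{BIY}. What is added here is the direct derivation of this orthogonality, in a form that also covers $p_i=1$ and yields part~c).

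Section~\ref{s:prelim} recalls the definitions and translates them into the language of posets. Section~\ref{s:tilting} contains the proofs. From earlier work, the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use only the standard facts stated in Sections~\ref{ss:orders} and~\ref{ss:CM}.

\begin{notation}
We work over a field $k$. Modules are graded right modules, and they are finitely generated with the exception of $[K\ \cdots\ K]$. The groups $\Hom$ and $\Ext$ are taken in the category of graded modules with maps of degree $0$. We put $M(j)_a=M_{a+j}$ and $M_{\geq0}=\bigoplus_{a\geq0}M_a$. The incidence algebra $kY$ of a finite poset $Y$ has a basis $\varepsilon_{ba}$ indexed by the pairs $a\leq b$, with $\varepsilon_{cb}\varepsilon_{ba}=\varepsilon_{ca}$ and all other products zero.
\end{notation}

\section{Preliminaries}\label{s:prelim}

\subsection{Gorenstein tiled orders}\label{ss:orders}

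Let $A=[Rx^{d(i,j)}]$ be an $\N$-graded tiled order with diagonal idempotents $e_i$. It acts on the row module $E=[K\ \cdots\ K]$. A \emph{row lattice} is an $A$-submodule of $E$ of the form $M=[Rx^{v_1}\ \cdots\ Rx^{v_n}]$, and its \emph{exponent vector} is $\mathrm{v}(M)=(v_1,\ldots,v_n)$. Thus $M\subseteq N$ if and only if $\mathrm{v}(M)\geq\mathrm{v}(N)$. We identify $e_iA(j)$ with the row lattice whose exponents are $d(i,l)-j$, $1\leq l\leq n$.

The ungraded modules $e_iA$ and $e_jA$ are isomorphic if and only if $d(i,j)=d(j,i)=0$. In that case $v_i=v_j$ for every row lattice. Let $\I$ index one $e_iA$ from each isomorphism class, and put $e=\sum_{i\in\I}e_i$. The graded Morita equivalence $M\mapsto Me$ from $A$ to $eAe$ just deletes repeated coordinates of row lattices, so it respects $V$ and $\V_A$. We therefore assume from now on that $A$ is \emph{basic}, that is, $\I=\{1,\ldots,n\}$.

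The order $A$ is \emph{Gorenstein} if $\omega=\Hom_R(A,R(-1))$ is a projective $A$-module, where here homomorphisms of all degrees are taken. Equivalently, $e_i\omega\simeq e_{\nu i}A(-p_i)$ for a permutation $\nu$ of $\I$ and integers $p_i$, called the \emph{Nakayama permutation} and the \emph{Gorenstein parameters}. Since $e_i\omega$ is isomorphic to the row lattice with exponents $1-d(j,i)$, $j\in\I$, this is the familiar condition
\begin{equation}\label{eq:Gor}
d(\nu i,j)+d(j,i)=1-p_i\qquad\text{for all }i,j\in\I,
\end{equation}
see \cite[Section~8]{IKU}. We assume it throughout.

\subsection{Cohen--Macaulay modules}\label{ss:CM}

A module $M$ is \emph{Cohen--Macaulay} if $\Ext^l(M,P)=0$ for all $l>0$ and all projective modules $P$. For a Gorenstein order this holds if and only if $M$ is free over $R$. The Cohen--Macaulay modules form a Frobenius category $\CM A$ whose projective objects are the projective modules. Its stable category $\sCM A$, with morphism spaces $\sHom$, is triangulated \cite{Buc,Hap}. Short exact sequences give triangles, the inverse of the suspension $\Sigma$ is the syzygy functor $\Omega$, and
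\[
\sHom(M,\Sigma^lN)=\Ext^l(M,N)\qquad\text{for }l>0.
\]
An object $T$ is \emph{tilting} if $\sHom(T,\Sigma^lT)=0$ for all $l\neq0$ and no proper thick subcategory contains $T$.

For an arbitrary module $M$, a syzygy $\Omega M$ is free over $R$. So it is an object of $\sCM A$, well defined up to isomorphism by Schanuel's lemma. By the horseshoe lemma, a short exact sequence $0\to M'\to M\to M''\to0$ gives a triangle
\begin{equation}\label{eq:triangle}
\Omega M'\to\Omega M\to\Omega M''\to\Sigma\Omega M'.
\end{equation}

\subsection{The poset of monomials}

We order the set $\PP=\I\times\Z$ by
\[
(i,a)\leq(j,b)\quad\Longleftrightarrow\quad b-a\geq d(i,j),
\]
and put $\deg(i,a)=a$. This is a partial order because $A$ is basic. Clearly
\begin{equation}\label{eq:deg}
\deg t-\deg s\geq\max d\quad\Longrightarrow\quad s\leq t\quad\Longrightarrow\quad\deg s\leq\deg t.
\end{equation}
For $s=(i,a)$ and a module $M$, put $M_s=M_ae_i$. The \emph{support} of $M$ is $\supp M=\{s\mid M_s\neq0\}$.

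The space $E_s$ is spanned by the row $z_s$ with $x^a$ in position $i$ and zeros elsewhere, and $z_t\in z_sA$ if and only if $s\leq t$. So a graded submodule of $E$ is determined by its support, which can be any up-set of $\PP$. The projective module
\[
P_s=z_sA=e_iA(-a)
\]
has support $\{t\mid t\geq s\}$. We have $\Hom(P_s,M)=M_s$, so every module $M$ is a quotient of a finite direct sum of modules $P_s$ with $s\in\supp M$. The module $P_s$ has a unique simple quotient $S_s$, which is one-dimensional with support $\{s\}$. Every simple module is of this form.

\begin{lemma}\label{lem:hom}
For row lattices $M$ and $N$, the space $\Hom(M,N)$ is spanned by the inclusion if $M\subseteq N$, and is zero otherwise.
\end{lemma}

\begin{proof}
A morphism $M\to N$ multiplies each $z_s\in M$ by a scalar $\lambda_s$, and $A$-linearity gives $\lambda_s=\lambda_t$ for $s\leq t$. By \eqref{eq:deg}, any two elements of $\supp M$ have a common upper bound. So all the $\lambda_s$ are equal.
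\end{proof}

We extend $\nu$ to a permutation of $\PP$ by $\nu(i,a)=(\nu i,a+p_i)$.

\begin{lemma}\label{lem:complement}
Let $s,t\in\PP$.
\begin{itemize}
\item[a)] We have $\nu s\leq t$ if and only if $t\not\leq s$. Thus $P_{\nu s}$ is the largest graded submodule of $E$ not containing $z_s$.
\item[b)] If $M$ and $N$ are row lattices with $M\cap N\subseteq P_t$, then $M\subseteq P_t$ or $N\subseteq P_t$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $s=(i,a)$ and $t=(j,b)$. By \eqref{eq:Gor}, the relation $\nu s\leq t$ means that $b-a\geq d(\nu i,j)+p_i=1-d(j,i)$. This is the negation of $a-b\geq d(j,i)$.

b) Write $t=\nu s$. As $z_s\notin M\cap N$, one of $M$, $N$ does not contain $z_s$. Apply~a).
\end{proof}

\section{The standard tilting object and its poset}\label{s:tilting}

\subsection{The tilting theorem}

Let $V$ and $\V_A$ be as in \eqref{eq:V} and \eqref{eq:VA}.

\begin{theorem}\label{thm:main}
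For every $\N$-graded Gorenstein tiled order $A$, the following hold.
\begin{itemize}
\item[a)] $V$ is a tilting object of $\sCM A$.
\item[b)] The algebra $\Gamma_A=\End_{\sCM A}(V)$ is isomorphic to $k\V_A^{\op}$.
\item[c)] $\V_A$ is finite, and it has a minimum unless it is empty.
\end{itemize}
\end{theorem}

The row lattice $X=[R\ \cdots\ R]$ has support $U=\{s\mid\deg s\geq0\}$. Put
\[
T_s=P_s\cap X=(P_s)_{\geq0},\qquad
\cV=\{T_s\mid s\in\PP\}\setminus\{P_t\mid t\in\PP\}.
\]
We have $T_s=X$ for $\deg s\ll0$, and $T_s=P_s$ for $s\in U$. So each member of $\cV$ is $T_s$ for some $s\notin U$. By Lemma~\ref{lem:complement}~a) and the definition of $T_s$,
\begin{equation}\label{eq:quot}
\supp(X/T_{\nu s})=\{u\in U\mid u\leq s\},\qquad
\supp(P_s/T_s)=\{u\notin U\mid u\geq s\}.
\end{equation}
Both sets are finite by \eqref{eq:deg}. The next lemma is the key step.

\begin{lemma}\label{lem:key}
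If $s\notin U$ and $P_t\subsetneq X$, then $T_s\not\subseteq P_t$. Hence $\Hom(T_s,P_t)=0$.
\end{lemma}

\begin{proof}
Neither $P_s$ nor $X$ is contained in $P_t$. By Lemma~\ref{lem:complement}~b), neither is their intersection. The last claim follows from Lemma~\ref{lem:hom}.
\end{proof}

\begin{lemma}\label{lem:ext}
For $T,T'\in\cV$, we have $\sHom(T,T')=\Hom(T,T')$, and $\sHom(T,\Sigma^lT')=0$ for all $l\neq0$.
\end{lemma}

\begin{proof}
The set $U^\circ=\{t\mid P_t\subsetneq X\}$ is an up-set. So every module with support in $U^\circ$ is a quotient of a finite direct sum of modules $P_t$, $t\in U^\circ$, and the kernel again has support in $U^\circ$. This applies to $T'$, because $t\in\supp T'$ implies $P_t\subsetneq T'\subseteq X$. We obtain a resolution
\[
\cdots\to Q_1\to Q_0\to T'\to0
\]
whose terms are finite direct sums of modules $P_t\subsetneq X$. By Lemma~\ref{lem:key}, we have $\Hom(T,Q_l)=0$ for all $l$.

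A morphism $T\to T'$ that factors through a projective module factors through $Q_0$, so it is zero. This proves the first claim. For $l>0$, the syzygy $\Omega^lT'$ is a submodule of $Q_{l-1}$, so $\sHom(T,\Sigma^{-l}T')=0$.

Finally, write $T=(P_s)_{\geq0}$. The modules $Q_l$ lie in non-negative degrees, so $\Hom(Q_\bullet,T)=\Hom(Q_\bullet,P_s)$. Since $T'$ is Cohen--Macaulay, for $l>0$ we get
\[
\sHom(T',\Sigma^lT)=\Ext^l(T',T)=\Ext^l(T',P_s)=0.
\]
As $T$ and $T'$ were arbitrary, this finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gen}
A thick subcategory $\cT$ of $\sCM A$ that contains $\cV$ equals $\sCM A$.
\end{lemma}

\begin{proof}
Let $\cX$ be the class of modules $M$ with $\Omega M\in\cT$. By \eqref{eq:triangle}, if two terms of a short exact sequence lie in $\cX$, so does the third. The class $\cX$ contains every $P_s$ and every $T_s$, in particular $X$. Hence it contains both quotients in \eqref{eq:quot}.

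For $s\in U$, the module $X/T_{\nu s}$ has $S_s$ as a composition factor exactly once, and its other factors are the $S_u$ with $u\in U$, $u<s$. Induction on the number of such $u$ gives $S_s\in\cX$. For $s\notin U$, the same induction applies to $P_s/T_s$, whose factors are $S_s$, once, and the $S_u$ with $u\notin U$, $u>s$. So $\cX$ contains all simple modules, and hence all finite-dimensional modules.

Every module has a finite filtration whose factors are quotients of modules $P_s$, and a proper quotient of $P_s$ is finite-dimensional by \eqref{eq:deg}. So every module lies in $\cX$. For $M\in\CM A$, this gives $M\simeq\Sigma\Omega M\in\cT$.
\end{proof}

It remains to match $\cV$ with the formulas for $V$ and $\V_A$. Put
\[
W=\{w\in U\mid\nu w\notin U\}=\{(i,a)\mid i\in\I,\ 0\leq a<-p_i\}.
\]

\begin{lemma}\label{lem:match}
The set $\cV$ has the following descriptions.
\begin{itemize}
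\item[a)] The map $\mathrm{v}$ is an isomorphism of posets $(\cV,\subseteq)\to\V_A^{\op}$.
\item[b)] The members of $\cV$ other than $X$ are the modules $T_{\nu w}$, $w\in W$, and these are pairwise distinct. Consequently $V\simeq\bigoplus_{T\in\cV}T$ in $\sCM A$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The modules $e_iA(j)_{\geq0}$ with $j\geq1$ are the $T_s$ with $s\notin U$. If such a $T_s$ equals some $P_t$, then it equals $X$ by Lemma~\ref{lem:key}. Then $\deg t=0$, so $P_t$ is one of the $e_iA$. Thus removing the $e_iA$ from $\{T_s\mid s\notin U\}$ leaves exactly $\cV$.

b) We use \eqref{eq:quot}. If $w\notin U$, then $T_{\nu w}=X$. If $\nu w\in U$, then $T_{\nu w}=P_{\nu w}$. If $w\in W$, then $w$ is the maximum of $\supp(X/T_{\nu w})$. So the modules $T_{\nu w}$, $w\in W$, differ from each other and from $X$, and they lie in $\cV$ by the proof of~a). Substituting $j=-a-p_i$ in \eqref{eq:V} gives $V=X\oplus\bigoplus_{w\in W}T_{\nu w}$. Finally, $X$ either lies in $\cV$ or is projective.
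\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
a) Combine Lemmas~\ref{lem:ext}, \ref{lem:gen} and~\ref{lem:match}~b).

b) By Lemmas~\ref{lem:match}~b), \ref{lem:ext} and~\ref{lem:hom}, the inclusions between members of $\cV$ form a basis of $\Gamma_A$. So $\Gamma_A$ is the incidence algebra of $(\cV,\subseteq)$, and this poset is $\V_A^{\op}$ by Lemma~\ref{lem:match}~a).

c) The set $\cV$ is finite because $W$ is. Assume that it is nonempty. We must find a largest member. If $X\in\cV$, we are done. Otherwise $X=P_u$ for some $u$. By \eqref{eq:quot}, the module $T_{\nu u}$ then has support $U\setminus\{u\}$. So it is a proper submodule of $X$ that contains every proper graded submodule, in particular every member of $\cV$. By Lemma~\ref{lem:key}, it is not of the form $P_t$. Hence it lies in $\cV$ and is the largest member.
\end{proof}

\begin{corollary}
There is a triangle equivalence $\sCM A\simeq\per k\V_A^{\op}$.
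\end{corollary}

\begin{proof}
By Keller's theorem \cite[Section~4.3]{Kel}, if the stable category of a Frobenius category is idempotent complete and has a tilting object $T$, then it is triangle equivalent to $\per\End(T)$. The category $\CM A$ is Hom-finite and closed under direct summands, hence Krull--Schmidt. So $\sCM A$ is Krull--Schmidt too, and the theorem applies.
\end{proof}

\begin{example}
Let $n=2$, $d(1,2)=0$ and $d(2,1)=m\geq2$. Then $p_1=1-m$, $p_2=1$, and $\cV$ is the chain of row lattices $[Rx^a\ \ R]$, $1\leq a\leq m-1$. Here $X=e_1A$ is projective and receives a nonzero map from every member of $\cV$. This is why the proof of Lemma~\ref{lem:ext} uses only the projective modules \emph{properly} contained in $X$.
\end{example}

\subsection{The posets that occur}

\begin{theorem}\label{thm:real}
Let $Y$ be a finite poset. Then $kY\simeq\Gamma_A$ for some $\N$-graded Gorenstein tiled order $A$ if and only if $Y$ is empty or has a maximum. In the latter case, $A$ can be chosen basic with all $p_i\in\{0,-1\}$.
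\end{theorem}

\begin{proof}
The algebra $kY$ determines $Y$. Indeed, its indecomposable projective modules correspond to the elements of $Y$, and nonzero morphisms between them give the order. So the condition is necessary by Theorem~\ref{thm:main}. The empty poset is realized by $A=R$.

Suppose that $A$ is basic with all $p_i\in\{0,-1\}$. Then $X\in\cV$, since each row of the matrix $[d(i,j)]$ has a positive entry $d(\nu i,i)=1-p_i$. For $w,w'\in W$, formula \eqref{eq:quot} shows that $T_{\nu w}\subseteq T_{\nu w'}$ if and only if $w'\leq w$. By Lemma~\ref{lem:match}, the poset $\V_A^{\op}$ is therefore $W^{\op}$ with a maximum adjoined, where $W=\{(i,0)\mid p_i=-1\}$.

Now let $Y$ have a maximum, and let $J$ be its complement in $Y$. We need an order $A$ as above with $W^{\op}\simeq J$. If $J$ is empty, take $n=2$ and $d(1,2)=d(2,1)=1$. Otherwise we apply the construction of \cite{IL} to the opposite of $J$. For $i,j\in J$, put $c(i,j)=0$ if $i\geq j$, and $c(i,j)=1$ if not. Let $\I=J\sqcup J'$, where $J'$ is a copy of $J$, and define
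\[
d(i,j)=d(i',j')=c(i,j),\qquad d(i,j')=1-c(j,i),\qquad d(i',j)=2-c(j,i).
\]
Let $\nu$ exchange $i$ and $i'$. Substitution shows that \eqref{eq:Gor} holds with $p_i=-1$ and $p_{i'}=0$.

By \eqref{eq:Gor}, the number $d(f,g)+d(g,h)-d(f,h)$ does not change when the triple $(f,g,h)\in\I^3$ is replaced by $(\nu h,f,g)$. Repeating this replacement moves any triple into $J\times J\times J$ or $J\times J'\times J$. The triangle inequality holds on the first set by transitivity of the order on $J$, and on the second because $d(j',l)\geq1\geq d(i,l)$. So $d$ defines an $\N$-graded tiled order $A$. It is basic, since $d(i',j)\geq1$ and $c(i,j)+c(j,i)>0$ for $i\neq j$, and it is Gorenstein by \eqref{eq:Gor}.

Finally, $W=J\times\{0\}$, and $(i,0)\leq(j,0)$ if and only if $i\geq j$ in $J$. Thus $W^{\op}\simeq J$, and $\Gamma_A\simeq kY$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
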